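# The maximum familywise error rate of protected pairwise testing with interim analyses and multiple endpoints

Claude

*Autonomous unpublished manuscript*

## Abstract

Protected procedures compare pairs of treatments only after the hypothesis that all treatments are equal has been rejected. For one normal endpoint and one analysis, Hayter (1986) showed that a trial with $K$ arms can then use the critical value for $K-1$ arms and still control the familywise error rate (FWER) in the strong sense. This paper proves the corresponding result for equally allocated trials with any number of interim analyses and normal endpoints, for any boundary shape, and with known or independently estimated covariance. Among configurations with a given number of distinct means, one large group of equal arms together with single arms is shown to be least favourable. This gives the exact maximum FWER of Fisher's least significant difference procedure and of a step-down procedure which needs one boundary for each number of arms. The proof uses the geometric Brascamp–Lieb inequality. It is also shown that the analogous statement for unequal allocation is false at every significance level.

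## 1 Introduction

When several treatments compete for the same indication, a trial usually has to establish which pairs differ. Controlling the familywise error rate (FWER) over all pairs requires wide boundaries. These are normally calibrated to the case in which all arms are equal, and they become conservative once that case has been ruled out. It is therefore useful to know how far they can be relaxed.

Fisher's least significant difference (LSD) procedure tests every pair without adjustment once a global test is significant. For a balanced trial with one normal endpoint and one analysis, Hayter (1986) proved that its FWER is largest when $K-1$ arms are equal and the remaining arm is far away. It follows that the studentized range critical value for $K-1$ arms restores strong control. This is known as the Fisher–Hayter procedure.

Many trials have interim analyses or more than one endpoint. Proschan et al. (1994) extended the LSD procedure to monitored trials, and Follmann et al. (1994) and Liu (1995) gave boundaries for monitoring all pairs. Hellmich (2001) studied strong control when arms are dropped. Pairwise comparisons of mean vectors go back to Roy and Bose (1953); see also Seo et al. (1994). In these settings one can apply the Bonferroni inequality to the number of hypotheses which can still be true (Shaffer, 1986), which is conservative. Alternatively one can use a closed test (Marcus et al., 1976), which requires a calculation for each pattern of equal arms. To our knowledge, it has remained open whether Hayter's theorem holds in these settings when $K\ge4$.

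The closest results concern the probability $f_m$ that no difference is declared among $m$ equal arms. The inequality required is $f_af_b\ge f_{a+b-1}$. Royen (1990) proved the stronger statement that $f_m$ is log-concave in $m$, for the range of univariate observations with a log-concave density. His result and Hayter's are one-dimensional, and do not apply to vectors or sample paths. The inequalities of Finner (1990, 1992) hold for any distribution and give $f_m\le f_r^{m/r}$ for $r\le m$. However, this yields only $f_af_b\ge f_{a+b}$, which is one arm short.

In this work we prove that $f_m\le f_r^{(m-1)/(r-1)}$ for Gaussian vectors of any dimension, and that this exponent is best possible. The proof is a short application of the geometric Brascamp–Lieb inequality on the space of treatment contrasts. From it we obtain Hayter's theorem for monitored and multivariate trials.

Section 2 introduces an example which is used throughout. Section 3 identifies the least favourable configuration and gives the FWER of the procedures. Section 4 compares them with alternative approaches, and Section 5 discusses the scope of the results.

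## 2 Motivating example

Consider a hypothetical trial of four antihypertensive treatments. The changes in systolic and diastolic blood pressure are recorded, and there are three equally spaced analyses with equal numbers of patients per arm. At each analysis the six pairs are compared using the Mahalanobis distance between their mean responses.

Suppose that one pair is found to differ at the first analysis. The investigators would now like to use the boundary of a three-arm trial. If three treatments are equal, this gives an error rate of $\alpha$. However, the treatments could instead form two equal pairs. One must therefore compare two independent sequential tests with three dependent ones. Counting the tests does not decide this, because the dependence reduces the error rate of the three tests.

## 3 Methodology

### 3.1 Setting

Let there be $K\ge3$ arms, $J\ge1$ analyses and $p\ge1$ endpoints. Responses are independent, and on arm $k$ they follow $N_p(\mu_k,\Sigma)$ with $\Sigma$ positive definite. The null hypotheses are
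$$H_{kl}:\mu_k=\mu_l,\qquad 1\le k<l\le K.$$
Analysis $j$ takes place after $n_j$ patients per arm, where $n_1<\dots<n_J$. Let $X_{k,j}$ be the mean of the first $n_j$ responses on arm $k$. We regard $X_{k,j}$ as defined for every $j$, although it is not observed if the arm has stopped. The vectors $X_k=(X_{k,1},\dots,X_{k,J})$ are independent and Gaussian, with a common covariance matrix.

Let $S$ be a random quantity which is independent of $(X_1,\dots,X_K)$ and whose distribution does not depend on the means. For example, $S$ can be the pooled covariance estimate from the first stage. If $\Sigma$ is known, $S$ is constant. The test statistics are
$$T_{kl,j}=t_j(X_{k,j}-X_{l,j},S),$$
where $t_j$ is measurable and $t_j(\cdot,s)$ is a norm on $\mathbb R^p$. This includes two-sided $z$ and $t$ statistics, the square root of Hotelling's $T^2$, and the largest absolute standardized difference over the endpoints.

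A boundary is a vector $u=(u_1,\dots,u_J)\in(0,\infty)^J$, and boundaries are ordered componentwise. For $m$ arms with equal means we define
$$F_m(u\mid S)=P\big(T_{kl,j}\le u_j\text{ for all }k<l\le m\text{ and all }j\ \big|\ S\big),\qquad \alpha_m(u)=1-E\{F_m(u\mid S)\},$$
with $F_1=1$. Thus $\alpha_m(u)$ is the error rate of an $m$-arm trial under its global null hypothesis. It is nondecreasing in $m$ and nonincreasing in $u$.

The true means partition the arms into blocks of equal arms. We write $b$ for the number of blocks and $m_1,\dots,m_b$ for their sizes. The FWER is the probability of rejecting $H_{kl}$ for some $k,l$ in the same block. It is controlled in the strong sense if it is at most $\alpha$ for all means.

The upper bounds on the FWER below allow arms to be dropped, or the trial to be stopped, by any rule. To show that the bounds are attained we consider a *complete* trial, in which every arm is followed to analysis $J$.

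**Example 3.1.** For the motivating example with known $\Sigma$, we have $K=4$, $J=3$, $p=2$ and $t_j(x)=(n_jx^\top\Sigma^{-1}x/2)^{1/2}$. For a boundary of O'Brien–Fleming shape, set $u^{(m)}_j=c_m\sqrt{3/j}$, where $c_m$ solves $\alpha_m(u^{(m)})=\alpha$. Then $c_2\le c_3\le c_4$. The question in Section 2 is whether $F_2(u^{(3)})^2\ge F_3(u^{(3)})$. ∎

### 3.2 The least favourable configuration

We use the geometric form of the inequality of Brascamp and Lieb (1976). It is due to Ball (1989) for one-dimensional subspaces and to Barthe (1998) in general; see also Bennett et al. (2008).

Let $V_1,\dots,V_N$ be subspaces of a finite-dimensional Euclidean space $V$, with orthogonal projections $\Pi_i$. Suppose that $\lambda_i>0$ and $\sum_i\lambda_i\Pi_i$ is the identity on $V$. Then, for all nonnegative integrable Borel functions $h_i$ on $V_i$,
$$\int_V\prod_{i=1}^N h_i(\Pi_ix)^{\lambda_i}\,dx\le\prod_{i=1}^N\Big(\int_{V_i}h_i\Big)^{\lambda_i}.\tag{3.1}$$

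Let $\gamma_V$ denote standard Gaussian measure on $V$. Take $h_i$ to be the standard Gaussian density on $V_i$ multiplied by the indicator of a Borel set $D_i\subseteq V_i$. The condition on the projections gives $\sum_i\lambda_i|\Pi_ix|^2=|x|^2$ and, on taking traces, $\sum_i\lambda_i\dim V_i=\dim V$. Therefore (3.1) becomes
$$\gamma_V\{x:\Pi_ix\in D_i\text{ for all }i\}\le\prod_{i=1}^N\gamma_{V_i}(D_i)^{\lambda_i}.\tag{3.2}$$

Pairwise differences do not depend on the overall mean of the arms. We can therefore apply (3.2) on the space of contrasts, where $m$ arms have $m-1$ degrees of freedom.

**Theorem 3.1.** *Let $Y_1,Y_2,\dots$ be independent, identically distributed Gaussian vectors in $\mathbb R^d$, and let $C=-C$ be a Borel subset of $\mathbb R^d$. Put*
$$f_m=P(Y_k-Y_l\in C\text{ for all }k<l\le m),\qquad f_1=1.$$
*Then for $2\le r\le m$,*
$$f_m\le f_r^{(m-1)/(r-1)}.\tag{3.3}$$
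*Consequently, for positive integers $m_1,\dots,m_b$ with sum $K$,*
$$\prod_{i=1}^b f_{m_i}\ge f_{K-b+1}.\tag{3.4}$$

*Proof.* Write $Y_k=\nu+LZ_k$, where the $Z_k$ are independent standard Gaussian vectors in $\mathbb R^d$. Replacing $C$ by $\{z:Lz\in C\}$, we may assume that $Y_k=Z_k$.

Define
$$V=\Big\{x=(x_1,\dots,x_m)\in(\mathbb R^d)^m:\ \sum_kx_k=0\Big\}.$$
For each $A\subseteq\{1,\dots,m\}$ of size $r$, let $V_A=\{x\in V:x_k=0\text{ for }k\notin A\}$. Write $\bar x_A$ for the average of $x_k$ over $k\in A$. The projection $\Pi_Ax$ has component $x_k-\bar x_A$ for $k\in A$, and zero otherwise. Hence
$$|\Pi_Ax|^2=\sum_{k\in A}|x_k-\bar x_A|^2=\frac1r\sum_{k<l,\ k,l\in A}|x_k-x_l|^2.$$
Each pair belongs to $\binom{m-2}{r-2}$ of the sets $A$, and $\sum_{k<l}|x_k-x_l|^2=m|x|^2$ for $x\in V$. It follows that
$$\sum_{|A|=r}|\Pi_Ax|^2=\frac mr\binom{m-2}{r-2}|x|^2\qquad(x\in V).$$
A symmetric operator is determined by its quadratic form, so $\sum_A\lambda\Pi_A$ is the identity on $V$, where
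$$\lambda=\frac rm\binom{m-2}{r-2}^{-1}.$$

Let $D_A=\{y\in V_A:y_k-y_l\in C\text{ for all distinct }k,l\in A\}$. The projection of $(Z_1,\dots,Z_m)$ onto $V_A$ has distribution $\gamma_{V_A}$, and it leaves the differences within $A$ unchanged. Therefore $\gamma_{V_A}(D_A)=f_r$.

As $r\ge2$, every pair lies in some $A$. Thus $\Pi_Ax\in D_A$ for all $A$ exactly when all pairwise differences of $x$ lie in $C$. This event has $\gamma_V$-measure $f_m$. By (3.2),
$$f_m\le f_r^{\lambda\binom mr},\qquad\text{where}\qquad \lambda\binom mr=\frac rm\cdot\frac{m(m-1)}{r(r-1)}=\frac{m-1}{r-1}.$$
This proves (3.3).

For (3.4), put $M=K-b+1$. If $M=1$, both sides equal one. Otherwise $m_i\le M$ for every $i$, and (3.3) gives $f_{m_i}\ge f_M^{(m_i-1)/(M-1)}$ whenever $m_i\ge2$. Blocks of size one contribute a factor of one. The exponents sum to $(K-b)/(M-1)=1$, so multiplying gives (3.4). □

Supporting Information Section 1 shows that the exponent in (3.3) cannot be increased. Supporting Information Section 2 shows that, when $d=2$, normality cannot be replaced by log-concavity.

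We now apply Theorem 3.1 to the trial. Let $R(u)$ be the event that $T_{kl,j}>u_j$ for some true $H_{kl}$ and some $j\le J$, whether or not that statistic is observed.

**Theorem 3.2.** *If the means form $b$ blocks, then for every boundary $u$,*
$$P\{R(u)\}\le\alpha_{K-b+1}(u).$$
*Equality holds when the block sizes are $(K-b+1,1,\dots,1)$.*

*Proof.* Condition on $S=s$. The vectors $Y_k=X_k-E(X_k)$ remain independent, identically distributed and Gaussian in $\mathbb R^{pJ}$. Within a block, $X_k-X_l=Y_k-Y_l$. Different blocks involve different arms, so
$$P\{R(u)^c\mid S=s\}=\prod_{i=1}^bF_{m_i}(u\mid s).$$
Apply (3.4) with
$$C=\{(x_1,\dots,x_J):t_j(x_j,s)\le u_j\text{ for all }j\}.$$
The product is at least $F_{K-b+1}(u\mid s)$, and it equals this value when all but one of the blocks have size one. Taking expectations over $S$ completes the proof. □

### 3.3 Familywise error rate (FWER)

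Dropping an arm or stopping the trial only removes statistics from consideration. As in the treatment of non-binding rules by Greenstreet et al. (2025), we can therefore bound the FWER by the probability that a true null statistic crosses the boundary at any planned analysis.

#### 3.3.1 FWER for protected procedures

A *protected procedure* consists of a global test and a boundary $v$. The global test is any test of $\mu_1=\dots=\mu_K$, sequential or not, with level at most $\alpha$. Until it rejects, no pairwise hypothesis is rejected. From the analysis at which it rejects onwards, $H_{kl}$ is rejected whenever an observed statistic satisfies $T_{kl,j}>v_j$.

We call the global test *consistent* if it rejects at the first analysis with probability tending to one when $\mu_1=\dots=\mu_{K-1}$ are fixed and $|\mu_K|\to\infty$. One example is the test which rejects when any pair crosses a boundary $u$ with $\alpha_K(u)\le\alpha$.

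**Theorem 3.3.** *A protected procedure has FWER at most $\alpha$ when all means are equal, and at most $\alpha_{K-1}(v)$ otherwise. For a complete trial with a consistent global test,*
$$\sup_{\text{means not all equal}}\mathrm{FWER}=\alpha_{K-1}(v).$$
*In that case the FWER is controlled in the strong sense if and only if $\alpha_{K-1}(v)\le\alpha$.*

*Proof.* If all means are equal, a false rejection requires the global test to reject, which has probability at most $\alpha$. Otherwise $b\ge2$, and a false rejection implies $R(v)$. By Theorem 3.2,
$$\mathrm{FWER}\le\alpha_{K-b+1}(v)\le\alpha_{K-1}(v).$$

For the lower bound, let $\mu_1=\dots=\mu_{K-1}$ and $|\mu_K|\to\infty$. In a complete trial, a false rejection occurs if $R(v)$ occurs and the global test rejects at the first analysis. The first event has probability $\alpha_{K-1}(v)$, and the probability of the second tends to one. □

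The LSD procedure takes $\alpha_2(v)=\alpha$. Since $\alpha_{K-1}(v)\ge\alpha_2(v)$, its maximum FWER in a complete trial with a consistent global test is exactly $\alpha_{K-1}(v)$. The Fisher–Hayter procedure takes $\alpha_{K-1}(v)=\alpha$, and its maximum FWER is exactly $\alpha$.

**Example 3.2.** In the motivating example, the trial starts with the boundary $u^{(4)}$. Once one pair has been rejected, $u^{(3)}$ can be used at the current analysis and at all later ones. Two equal pairs give an error rate of at most
$$1-F_2(u^{(3)})^2\le1-F_3(u^{(3)})=\alpha.$$
No further calculation is needed if the boundary shape or the planned timing of the analyses is changed, beyond finding the new $c_3$ and $c_4$. ∎

#### 3.3.2 FWER for the step-down procedure

Further rejections can allow further relaxation. Let $u^{(2)}\le\dots\le u^{(K)}$ be boundaries. At any point in the trial, let $G$ be the graph on the $K$ arms whose edges are the rejected pairs. Its chromatic number $\chi(G)$ is the smallest number of distinct means compatible with those rejections. Initially $\chi(G)=1$.

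At analysis $j$, the *step-down procedure* rejects every remaining hypothesis whose observed statistic satisfies
$$T_{kl,j}>u_j^{(K-\chi(G)+1)}.$$
It then updates $G$ and repeats this step until there are no new rejections. If $\chi(G)=K$, every hypothesis has been rejected and testing ends. The use of logical restrictions follows Shaffer (1986), and the argument by first false rejection below is standard (Goeman and Solari, 2010).

**Theorem 3.4.** *Suppose that the means form $b\le K-1$ blocks, and put $m=K-b+1$. The FWER of the step-down procedure is at most $\alpha_m(u^{(m)})$. For a complete trial this is the supremum over all configurations with $b$ blocks, so that*
$$\sup_{\mu_1,\dots,\mu_K}\mathrm{FWER}=\max_{2\le m\le K}\alpha_m(u^{(m)}).$$

*Proof.* Consider the first step at which a true hypothesis is rejected. Immediately before that step, every edge of $G$ joins two different blocks. The blocks therefore give a proper colouring of $G$, and $\chi(G)\le b$. The boundary in use is thus at least $u^{(m)}$, so $R(u^{(m)})$ has occurred. Theorem 3.2 gives the upper bound.

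For the lower bound, fix a nonzero vector $e$. Take $\mu_1=\dots=\mu_m=0$ and $\mu_{m+i}=i\delta e$ for $i=1,\dots,K-m$, and let $\delta\to\infty$. As $t_1(\cdot,S)$ is a norm, all false hypotheses are rejected in the first step of the first analysis with probability tending to one.

On that event $\chi(G)\ge b$, so every analysis, including the first, is completed with a boundary no larger than $u^{(m)}$. Hence $R(u^{(m)})$ implies a false rejection. This event has probability $\alpha_m(u^{(m)})$ for every $\delta>0$. Finally, when $b=K$ there is no true hypothesis and the FWER is zero. □

Choosing $\alpha_m(u^{(m)})=\alpha$ for each $m$ therefore gives strong control, and none of these levels can be increased. When $p=1$, the same maximum applies if arms are dropped only on being found inferior. To see this, take $e=-1$ in the proof. With probability tending to one, the first $m$ arms then stay in the trial until a false rejection occurs or the trial ends.

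**Example 3.3.** The index $K-\chi(G)+1$ cannot be replaced by the number of arms still in the trial. Take $K=4$, $p=1$ and known variance, with $\alpha_2(u^{(2)})=\alpha$. Let $\mu_1=\mu_2$ be far above $\mu_3=\mu_4$.

The first step drops arms 3 and 4 with probability tending to one. It also rejects $H_{34}$ with probability $\varepsilon=P(T_{34,1}>u_1^{(4)})>0$. If $H_{12}$ is then tested with $u^{(2)}$ from the first analysis onwards, the FWER tends to $\alpha+(1-\alpha)\varepsilon>\alpha$. The correct rejections form a bipartite graph, so the step-down procedure uses $u^{(3)}$ instead. ∎

### 3.4 Unequal allocation

For unequal allocation, the natural analogue of the Fisher–Hayter procedure standardizes each difference by its own standard error. After the global test, it uses the smallest critical value which gives level $\alpha$ for every set of $K-1$ arms in the actual design. The next theorem shows that this procedure can fail, even with one analysis and one endpoint. Its proof is in Supporting Information Section 3.

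**Theorem 3.5.** *Let $K=8$ and $p=J=1$, with known variance. For every $\alpha\in(0,1)$ there are sample sizes for which this procedure, with the level $\alpha$ chi-squared test as its global test, has maximum FWER greater than $\alpha$.*

Thus a block of $K-1$ equal arms need not be least favourable in an unbalanced trial. This does not conflict with Hayter (1986), whose procedure for unequal sample sizes keeps the larger critical value of the balanced design.

## 4 Numerical results

### 4.1 Setting

We consider complete trials with equal allocation, known $\Sigma$ and $\alpha=0.05$. The figures are evaluations of the bounds below. They hold for every number of analyses and endpoints and for every boundary shape.

### 4.2 Alternative procedures

The first alternative is the single-step procedure, which keeps a boundary $u$ with $\alpha_K(u)=\alpha$ throughout. When the means are not all equal, Theorem 3.2 and (3.3) bound its FWER by
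$$\alpha_{K-1}(u)\le1-(1-\alpha)^{(K-2)/(K-1)}.\tag{4.1}$$

The second alternative is the LSD procedure with a consistent global test. Its maximum FWER satisfies
$$1-(1-\alpha)^{K-2}\le\alpha_{K-1}(v)\le1-(1-\alpha)^{\binom{K-1}{2}}.\tag{4.2}$$
The lower bound is (3.3) with $r=2$. The upper bound follows from the Gaussian correlation inequality (Royen, 2014). This states that $P(A\cap B)\ge P(A)P(B)$ for a centred Gaussian measure and closed convex sets $A,B$ which are symmetric about the origin.

### 4.3 Results

**Table 1.** Largest FWER over configurations in which the means are not all equal. Bounds are rounded outwards.

| $K$ | Single-step | LSD | Fisher–Hayter and step-down |
|---|---|---|---|
| 4 | at most 0.034 | 0.097 to 0.143 | 0.050 |
| 5 | at most 0.038 | 0.142 to 0.265 | 0.050 |
| 6 | at most 0.041 | 0.185 to 0.402 | 0.050 |
| 8 | at most 0.044 | 0.264 to 0.660 | 0.050 |
| 10 | at most 0.045 | 0.336 to 0.843 | 0.050 |

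For the four-arm example, the single-step procedure leaves about a third or more of the available error unused once the global null is false. The maximum FWER of the LSD procedure is at least 0.097, however the trial is monitored. The Fisher–Hayter and step-down procedures attain the nominal level. With ordered boundaries, and the single-step test as the global test, both reject every hypothesis that the single-step procedure rejects.

## 5 Discussion

We have shown that Hayter's theorem holds for equally allocated trials with any number of interim analyses and normal endpoints. After the first rejection, a $K$-arm trial can use the boundary of a $(K-1)$-arm trial. More generally, once the rejections require $b$ distinct means, it can use the boundary for $K-b+1$ arms. Each boundary is calculated under a global null hypothesis, so existing methods for calculating boundaries are sufficient.

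Theorem 3.1 does not use independent increments. The upper bounds therefore also hold for longitudinal summaries, provided that the centred vectors of estimates are independent and identically Gaussian across arms. A full closed test can make additional rejections, since it uses the whole rejection graph rather than only its chromatic number.

The results have some limits. They concern the rejection of true equalities, and do not cover errors in the direction of a real difference. Futility rules are treated as non-binding. An estimated covariance must be independent of the arm means, which excludes estimates pooled over arms selected during the trial. Finally, we have not shown that the balanced boundaries remain conservative under unequal allocation. That would require a sequential or multivariate version of the Tukey–Kramer inequality of Hayter (1984).

# Supporting Information

## 1 Sharpness of the exponent

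Let the $Y_k$ be standard Gaussian in $\mathbb R^d$. Fix $0<\theta<1$, and put
$$C=\{x:|x|^2\le2\theta d\},\qquad I(\theta)=\tfrac12(\theta-1-\log\theta).$$
Chernoff's bound gives $f_2=P(\chi^2_d\le\theta d)\le e^{-dI(\theta)}$. By (3.3), $f_m\le e^{-(m-1)dI(\theta)}$.

For a lower bound, fix $0<\varepsilon<\eta<\theta$. Let $Q$ be the centred Gaussian measure on $V$ with covariance $\eta$ times the identity, and put $N=\dim V=(m-1)d$. Consider the event that all pairwise differences lie in $C$ and $|x|^2\ge(\eta-\varepsilon)N$. By the law of large numbers, its $Q$-probability tends to one as $d\to\infty$. On this event,
$$\frac{d\gamma_V}{dQ}(x)=\eta^{N/2}e^{(1/\eta-1)|x|^2/2}\ge\exp\big[-N\{I(\eta)+\varepsilon(1/\eta-1)/2\}\big].$$
Letting $d\to\infty$, then $\varepsilon\to0$ and $\eta\to\theta$, gives $d^{-1}\log f_m\to-(m-1)I(\theta)$. Hence $\log f_m/\log f_r\to(m-1)/(r-1)$, and no larger exponent in (3.3) holds in all dimensions.

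## 2 Example with a log-concave distribution which is not normal

Let the $Y_k$ have density $h(x)=\frac14e^{-|x_1|-|x_2|}$ on $\mathbb R^2$, and let $C$ be the centred disc of radius $\varepsilon$. As $\varepsilon\to0$, dominated convergence gives
$$f_2\sim\pi\varepsilon^2\int h^2=\frac{\pi\varepsilon^2}{16},\qquad f_3\sim\kappa(\pi\varepsilon^2)^2\int h^3=\frac{\kappa(\pi\varepsilon^2)^2}{144}.$$
Here $\kappa$ is the probability that two independent uniform points in the unit disc are within distance one of each other:
$$\kappa=\frac2\pi\int_0^1r\Big\{2\arccos\frac r2-\frac r2\sqrt{4-r^2}\Big\}\,dr=1-\frac{3\sqrt3}{4\pi}.$$
Therefore $f_3/f_2^2\to16\kappa/9>1.04$. For small $\varepsilon$, inequality (3.4) fails with block sizes $(2,2)$.

## 3 Proof of Theorem 3.5

Let $Z_1,Z_2,\dots$ be independent standard normal variables. For $c>0$ define
$$f_r(c)=P\Big(\max_{k,l\le r}|Z_k-Z_l|\le\sqrt2c\Big),$$
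$$g_r(c)=P\Big(\max_{k,l\le r}|Z_k-Z_l|\le\sqrt2c,\ \max_{k\le r}|Z_k|\le c\Big).$$
We first show that, for every $c>0$,
$$g_2>f_3,\qquad g_3\ge f_4,\qquad f_4^2>f_3f_5.\tag{S3.1}$$

*First inequality.* Both $g_2$ and $f_3$ are standard Gaussian measures of centrally symmetric hexagons circumscribed about the circle of radius $c$. Let $\theta_1,\theta_2,\theta_3$ be the angles between consecutive outward normals, which sum to $\pi$. In polar coordinates the measure is
$$\frac2\pi\sum_{i=1}^3\int_0^{\theta_i/2}\Big\{1-\exp\Big(-\frac{c^2}{2\cos^2t}\Big)\Big\}\,dt.$$
The integrand is strictly increasing, so each term is strictly convex in $\theta_i$. The angles are $(\pi/3,\pi/3,\pi/3)$ for $f_3$ and $(\pi/2,\pi/4,\pi/4)$ for $g_2$. Jensen's inequality gives $g_2>f_3$.

*Second inequality.* Hayter (1984) proved that, for all $\sigma_1,\dots,\sigma_r>0$,
$$P\Big(|\sigma_kZ_k-\sigma_lZ_l|\le c\sqrt{\sigma_k^2+\sigma_l^2}\text{ for all }k<l\le r\Big)\ge f_r(c).$$
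Take $r=4$ and $\sigma_1=\sigma_2=\sigma_3=1$, and let $\sigma_4\to0$. This gives $g_3\ge f_4$.

*Third inequality.* This is a strict form of Royen's (1990) inequality for the normal distribution, and we include a derivation. Put $w=\sqrt2c$, and for $x>0$ let
$$W(x)=\Phi(x+w/2)-\Phi(x-w/2),\qquad\psi(x)=\coth(wx/2).$$
Conditioning on the smallest observation and using symmetry gives
$$f_r=r\int_0^\infty\{\phi(x-w/2)+\phi(x+w/2)\}W(x)^{r-1}\,dx=-\int_0^\infty\psi(x)\,\frac{d}{dx}W(x)^r\,dx.$$
Let $W_0=W(0)$. Near zero, $W_0^r-W(x)^r=O(x^2)$ and $\psi(x)=O(1/x)$, while $\psi(x)\to1$ as $x\to\infty$. Integration by parts therefore gives
$$\frac{f_r}{W_0^r}=1+\int_0^\infty\Big[1-\Big\{\frac{W(x)}{W_0}\Big\}^r\Big]\{-\psi'(x)\}\,dx.$$
Since $-\psi'>0$ and $0<W(x)<W_0$ for $x>0$, the right-hand side is positive and strictly concave in $r$. It is therefore strictly log-concave, which gives $f_4^2>f_3f_5$.

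*The design.* Give five arms $N$ patients each and three arms $n$ patients each, and let $N/n\to\infty$. Under equal means, the absolute standardized difference between a large arm and a small arm $l$ converges to $|Z_l|$, where $Z_l$ is the standardized error of the small arm.

Consider the probability of no rejection at critical value $c$ among seven equal arms. It tends to $f_5g_2$ if a small arm is omitted, and to $f_4g_3$ if a large arm is omitted. By (S3.1), both limits are strictly greater than $f_5f_3$.

The product $f_5f_3$ is continuous in $c$ and increases strictly from zero to one. Let $c_0$ solve $f_5f_3=1-\alpha$. By continuity, there is $c<c_0$ such that
$$f_5(c)f_3(c)<1-\alpha<\min\{f_5(c)g_2(c),\ f_4(c)g_3(c)\}.$$
For $N/n$ large enough, every set of seven equal arms thus has error rate below $\alpha$ at $c$. The critical value $c^*$ used by the procedure therefore satisfies $c^*\le c$.

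Fix such sample sizes. Let the five large arms share one mean and the three small arms share another, and let the distance between these means tend to infinity. The global test rejects with probability tending to one. Each block is balanced, so the FWER tends to
$$1-f_5(c^*)f_3(c^*)\ge1-f_5(c)f_3(c)>\alpha.\qquad\square$$
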